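\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\wt}{\mathrm{wt}}

\title{Lossy Source Coding With Switched Side Information:\\
Solvable for Nested Switches, Uncomputable for Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An encoder describes a memoryless source to $K$ decoders. Its message also sets a
switch that decides, letter by letter, which decoders see a noisy measurement of the
source. The lossless rate is known, but the lossy problem was left open even for two
decoders. We give a single-letter rate-distortion-cost function for every \emph{nested}
switch, with any number of decoders and arbitrary distortion measures. This covers all
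two-decoder switches and all switches that leave out one decoder at a time. We then
show that if three decoders contend for the measurement one at a time, no algorithm
approximates the optimal rate to within any additive constant. The two results classify
all switches with three decoders and all switches that serve $t$ of $K$ decoders.
Finally, we solve the $t$-of-$K$ problem for all $t$ and $K$ when the decoders have a
common distortion requirement.
\end{abstract}

\section{Introduction}
Side information at a decoder lowers the rate needed to describe a source \cite{WZ}.
Permuter and Weissman \cite{PW} let the system pay for that side information through
actions. Chia, Asnani and Weissman \cite{CAW} carried this model to several decoders.
Their motivating problem is a sensor that only one decoder can read at a time: who
should get the sensor, and what rate is then needed? They answered this for lossless
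reconstruction. For lossy reconstruction with two decoders they gave an achievable
rate. They proved it optimal when one decoder is always the stronger, and for a switch
whose selected decoder sees the source itself.

The difficulty is that a switch destroys degradedness. Heegard and Berger \cite{HB}
solved the problem without actions when the side informations are ordered; see also
\cite{Kaspi}. Beyond that case there are general bounds \cite{TCG,UWLP} and solutions
for special structures \cite{TOW,BZ,UW}. The closest solution is Watanabe's \cite{Wat},
for two decoders and a product of two sources that are degraded in opposite orders.

In this paper we find that the answer depends on the combinatorics of the switch.
\begin{itemize}
\item If the sets of decoders left out by the switch satisfy a nesting condition, there
is a single-letter solution (Theorem~\ref{thm:nested}). The optimal code combines
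layered binning with a schedule of modulo sums obtained by graph coloring. For two
decoders the condition always holds, and the scheme of \cite{CAW} is optimal.
\item If each of three decoders can be served without the other two, the
rate-distortion function is uncomputable (Theorem~\ref{thm:hard}). This includes the
one-at-a-time switch of \cite{CAW} for every $K\ge3$, even with no action cost.
\item The obstruction disappears when all decoders have the same requirement.
Theorem~\ref{thm:sym} gives the lossy counterpart of the rate
$H(X|Y)+\frac{K-1}{K}I(X;Y)$ found in \cite{CAW}.
\end{itemize}
For $K\ge4$ some switches fall under neither of the first two results. Remark 2.1
identifies them.

A small example shows what changes with three decoders. Let each letter be a pair
$(\xi,\eta)$ over a large field, and let the sensor return $\eta+e\xi$ for a random
slope $e$. Each decoder has its own set of slopes, which the sensor uses on that
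decoder's letters. From every other letter, the decoder wants one combination with a
slope in its set. Take one letter of each decoder and send two differences of the three
pairs. This costs four field symbols, and each decoder can transfer its own measurement
to the other two letters. Describing all three pairs and binning would cost five. We
will show that every nearly optimal code chooses such a matching of letters. Further
distortion constraints then impose equations on the matchings, and whether these can be
approximately satisfied is undecidable.

Several ideas come from earlier work. The converse of Theorem~\ref{thm:nested} extends
the arguments of \cite{HB,Wat} and has the shape of the acyclic bound of index coding
\cite{BBJK}. Its conflict graph is the one used by Yi, Sun, Jafar and Gesbert
\cite{YSJG} for independent unicast messages on chordal bipartite topologies. Here the
descriptions are correlated, have several recipients, and are part of the optimization.
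The undecidable problem we use is due to Bowen, Chapman, Lubotzky and Vidick
\cite{BCLV,BCV}, who build on \cite{MIP}. Related negative results concern channels with
memory \cite{EP,Ag}, exact solvability in network coding \cite{Li}, and membership in
the closed entropic cone \cite{Ya}.

Section~\ref{sec:def} defines the model. Section~\ref{sec:nested} solves nested
switches and Section~\ref{sec:hard} proves uncomputability. Section~\ref{sec:sym}
treats a common distortion requirement, and Section~\ref{sec:end} concludes.

\section{Problem Definition}\label{sec:def}
We use the notation of \cite{EK}. Alphabets are finite and logarithms are binary.

\subsection{Source coding with a switch}
The source $X^n$ is i.i.d.\ with law $p(x)$. Actions $A^n$ produce measurements $Y^n$
through a memoryless channel $p(y|x,a)$. A fixed function $Z=z(Y)$ of the measurement
is public. Each action $a$ has a set $W(a)\subseteq[1:K]$ of \emph{unserved} decoders.
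At time $i$, decoder $k$ sees $Z_i$ if $k\in W(A_i)$, and sees $Y_i$ otherwise. We call
the family $\Wc=\{W(a):a\in\mathcal A\}$ the \emph{switch}. An instance is \emph{pure}
if $Z$ is constant and $p(y|x,a)=p(y|x)$.

An $(n,2^{nR})$ code consists of a message $M=f(X^n)\in[1:2^{nR}]$, an action sequence
$A^n(M)$, and $K$ decoders. Decoder $k$ forms $\hat X_k^n$ from $M$ and its own
observations. Fix distortion measures $d_k$, a cost $\Lambda$, and levels
$D=(D_1,\dots,D_K)$ and $C$. A rate $R$ is achievable if, for every $\epsilon>0$ and all
large $n$, some code satisfies
\[
\frac1n\sum_{i=1}^n\E d_k(X_i,\hat X_{k,i})\le D_k+\epsilon\quad(k\in[1:K]),\qquad
\frac1n\sum_{i=1}^n\E\Lambda(A_i)\le C+\epsilon .
\]
The infimum of the achievable rates is $R(D,C)$.

\subsection{Nested switches and triangles}
The switch is \emph{nested} if, for every $W\in\Wc$, the sets
\[
W\cap W',\qquad W'\in\Wc\ \text{not a proper subset of }W,
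\]
form a chain under inclusion. In that case we order the decoders of each $W$ by listing
the smallest set of this chain first, then the rest of the next set, and so on. The
order has the following property:
\begin{equation}\label{eq:order}
k\text{ precedes }l\text{ in }W,\quad W'\not\subseteq W,\quad l\in W'
\qquad\Longrightarrow\qquad k\in W'.
\end{equation}
The switch \emph{contains a triangle} if there are three decoders such that, for each of
them, some action serves it and serves neither of the other two.

\textit{Remark 2.1:} A switch fails to be nested exactly when it has sets $W,W',W''$ and
decoders
\[
k\in (W\cap W')\setminus W'',\quad k'\in (W\cap W'')\setminus W',\quad
l\in W'\setminus W,\quad l'\in W''\setminus W .
\]
If $l\in W''$ or $l'\in W'$, this is a triangle. Otherwise the three sets meet four
distinct decoders in the path $\{l,k\},\{k,k'\},\{k',l'\}$. The switches that we do not
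classify are those containing such a path but no triangle.

\section{Nested switches}\label{sec:nested}
A \emph{test distribution} has the form $p(x)p(a,v|x)p(y|x,a)$. It comes with
descriptions $U_k=u_k(A,V)$ for $k\in W(A)$. Given $A$, we require $U_k$ to be a function
of $U_l$ whenever $k$ precedes $l$ in $W(A)$. Write
\[
I_W(\,\cdot\,)=\sum_{a:\,W(a)=W}p(a)\,I(\,\cdot\,|A=a),\qquad
\rho(W,k)=I_W(U_k;Y|Z).
\]
A sequence $(W_1,k_1),\dots,(W_r,k_r)$ with $k_j\in W_j\in\Wc$ is \emph{admissible} if
\[
k_j\in W_{j'}\quad\text{and}\quad W_{j'}\not\subseteq W_j\qquad\text{for all }j<j'.
\]
The empty sequence is allowed.

\begin{theorem}\label{thm:nested}
For a nested switch,
\begin{equation}\label{eq:main}
R(D,C)=\min\Big\{I(X;A)+I(X;V|A,Y)+\max\sum_{j=1}^r\rho(W_j,k_j)\Big\}.
\end{equation}
The maximum is over admissible sequences. The minimum is over test distributions and
reconstructions with $\E\Lambda(A)\le C$ and $\E d_k(X,\hat X_k)\le D_k$. Here
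$\hat X_k$ is a function of $(A,U_k,Z)$ when $k\in W(A)$, and of $(A,V,Y)$ otherwise. It
suffices to take $|\mathcal V|\le(|\mathcal X|+2K)^{K+1}$.
\end{theorem}

\subsection*{Achievability}
The schedule of modulo sums rests on the following lemma.

\begin{lemma}\label{lem:color}
Let $\Wc$ be nested. Give each vertex of a finite graph a label $(W,k)$ with
$k\in W\in\Wc$. Join distinct vertices with labels $(W,k)$ and $(W',k')$ exactly when
$k\in W'$ or $k'\in W$. Then:

(a) the chromatic number equals the size of the largest clique;

(b) pairwise adjacent labels with distinct sets can be arranged into an admissible
sequence.
\end{lemma}
\begin{IEEEproof}
(a) Order the vertices by nonincreasing $|W|$. By a theorem of Chv\'atal \cite{Ch},
greedy coloring uses exactly as many colors as the clique number if there is no induced
path $a,b,c,d$ with $a$ before $b$ and $d$ before $c$. Suppose such a path exists. Then
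$W_a$ is not a proper subset of $W_b$, and $W_d$ is not a proper subset of $W_c$. After
reversing the path if necessary, we may assume that $k_b\in W_c$ and that $W_c$ is not a
proper subset of $W_b$.

We first show that $k_b\in W_a$. The sets $W_a\cap W_b$ and $W_c\cap W_b$ are
comparable. If $W_c\cap W_b\subseteq W_a$, the claim holds. Otherwise
$W_a\cap W_b\subseteq W_c$. Since $a$ and $c$ are not adjacent, $k_a\notin W_c$, and so
$k_a\notin W_b$. The edge $ab$ then gives $k_b\in W_a$.

Now $W_a\not\subseteq W_c$, so $W_a\cap W_c$ and $W_d\cap W_c$ are comparable. The first
contains $k_b$. The second does not, since $b$ and $d$ are not adjacent. Hence
$W_c\cap W_d\subseteq W_a$. The edge $cd$ puts $k_c$ or $k_d$ in $W_c\cap W_d$. Thus $a$
is adjacent to $c$ or $d$, a contradiction.

(b) By induction it suffices to find a first term. Consider the inclusion-minimal sets
among the given labels. If there is only one, take its label. Otherwise choose labels
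$(W,k)$ and $(W',k')$ with distinct minimal sets and with $|W\cap W'|$ as small as
possible. Name them so that $k\in W'$. By nestedness, every other minimal set contains
$W\cap W'$. So $k$ lies in every minimal set, and therefore in every set. No other set
is contained in $W$, so $(W,k)$ can go first.
\end{IEEEproof}

\noindent\textit{Codebook generation:}
\begin{itemize}
\item Generate $2^{n(I(X;A)+\epsilon)}$ action sequences. Each one splits the letters
into \emph{blocks} $\{i:W(A_i)=W\}$, $W\in\Wc$.
\item On block $W$, use a superposition code whose layers are $U_k$, $k\in W$, in order,
followed by $V$. A layer $T$ with preceding layer $T^-$ has rate
$I_W(X;T|T^-)+\epsilon$. For the first layer, $T^-$ is constant.
\item Give each codeword a random \emph{base} bin index of rate
$I_W(X;T|T^-,Y)+2\epsilon$. If $T=U_k$, also give it an independent \emph{extra} bin
index of rate $I_W(T;Y|T^-,Z)$.
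\end{itemize}
The extra rates on block $W$, summed over the layers up to $U_k$, equal $\rho(W,k)$.

\noindent\textit{Encoding:}
\begin{itemize}
\item The encoder finds jointly typical codewords layer by layer, which succeeds with
high probability by the covering lemma. It sends the action index and all base indices.
Their total rate is $I(X;A)+I(X;V|A,Y)+O(\epsilon)$.
\item It makes every bit of the extra index of layer $U_k$ on block $W$ a vertex with
label $(W,k)$. It colors this graph as in Lemma~\ref{lem:color}, and sends the modulo-2
sum of each color class.
\end{itemize}
To count the colors, take a clique. For each set $W$ occurring in it, let $k_W$ be the
last decoder that occurs with $W$. The clique has at most $n\sum_W\rho(W,k_W)+O(1)$
vertices, and the labels $(W,k_W)$ can be arranged into an admissible sequence. So the
sums use at most the rate given by the maximum in \eqref{eq:main}, up to $O(1/n)$.

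\noindent\textit{Decoding:}
\begin{itemize}
\item On each block where it is served, decoder $l$ recovers all layers from the base
indices and $Y$, by the conditional typicality and packing lemmas. It can then compute
all extra bits of those blocks.
\item On a block $W\ni l$, it needs the extra bits with labels $(W,k)$, where $k=l$ or
$k$ precedes $l$. Any other bit of the same color has a label $(W',k')$ with
$k\notin W'$ and $k'\notin W$. Then $W'\not\subseteq W$, and \eqref{eq:order} gives
$l\notin W'$. Decoder $l$ knows that bit and subtracts it.
\item It then recovers the layers up to $U_l$ from both bin indices and $Z$. This
succeeds because, given $A$,
\[
I(X;T|T^-,Y)+I(T;Y|T^-,Z)=I(X;T|T^-,Z).
\]
\end{itemize}
The distortion and cost constraints follow from the typical average lemma.

\subsection*{Converse}
Fix a code. Let $Y_W$ denote the measurements on block $W$; the blocks are determined by
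$M$. Put $V_i=(M,Y^{n\setminus i})$. For $k\in W=W(A_i)$, let $U_{k,i}$ consist of
\begin{itemize}
\item $M$ and $Z^{n\setminus i}$;
\item $Y_{W'}$ for every $W'\neq W$ such that $W'\subseteq W$ or $k\notin W'$;
\item the measurements on block $W$ at times before $i$.
\end{itemize}
By \eqref{eq:order}, $U_{k,i}$ is a function of $U_{l,i}$ when $k$ precedes $l$. All these
variables are functions of $V_i$, and $V_i-(X_i,A_i)-Y_i$ is a Markov chain. Everything
decoder $k$ sees is contained in $(U_{k,i},Z_i)$ if it is unserved at time $i$, and in
$(V_i,Y_i)$ if it is served.

Let $Q$ be a uniform time index. Set $(X,A,Y)=(X_Q,A_Q,Y_Q)$, $V=(V_Q,Q)$ and
$U_k=(U_{k,Q},Q)$. This is a test distribution with the distortions and cost of the code.
Expanding $H(X^n,Y^n|M)$ in two ways gives
\begin{align}
nR\ge I(X^n;M)&=H(X^n)+H(Y^n|X^n,M)-H(X^n|M,Y^n)-H(Y^n|M)\nonumber\\
&\ge n\big[H(X)+H(Y|X,A)-H(X|V,Y)\big]-H(Y^n|M).\label{eq:basic}
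\end{align}

Fix an admissible sequence. For each value of $M$, expand $H(Y^n|M,Z^n)$ by the chain
rule. Take first the blocks outside the sequence, and then $W_1,\dots,W_r$, each in time
order. Consider a letter $i$ of block $W_j$. Every later block contains $k_j$ and is not
a subset of $W_j$, so it does not appear in $U_{k_j,i}$. The conditioning at letter $i$
therefore includes $(U_{k_j,i},Z_i)$. At every other letter it includes $(A_i,Z_i)$.
Averaging over $M$ and the letters gives
\[
H(Y^n|M,Z^n)\le n\Big[H(Y|Z,A)-\sum_j\rho(W_j,k_j)\Big].
\]
Also $H(Z^n|M)\le nH(Z|A)$. Substituting in \eqref{eq:basic}, we obtain
\begin{align*}
R&\ge H(X)-I(X;Y|A)-H(X|V,Y)+\sum_j\rho(W_j,k_j)\\
&=I(X;A)+I(X;V|A,Y)+\sum_j\rho(W_j,k_j).
\end{align*}
The test distribution does not depend on the sequence, so we may take the maximum.

For the cardinality bound, fix $a$ and apply the support lemma to one layer at a time,
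conditionally on the earlier layers. We preserve the conditional law of $X$, the entropy
$H(X|V,Y)$, at most $K$ entropies $H(Y|U_k,Z)$, and $K$ distortions. Each of the at most
$K+1$ layers thus needs at most $|\mathcal X|+2K$ values. Compactness then lets us take
$\epsilon\to0$ in the constraints. This proves Theorem~\ref{thm:nested}.

\begin{corollary}\label{cor:two}
\textit{Two decoders.} Suppose that, under each action, the side information of one
decoder is a stochastically degraded version of that of the other. Which decoder is
weaker may depend on the action. Let $Z$ be the weaker side information, and let $Y$ be
the pair under the degraded coupling. Let $\mathcal A_k$ be the set of actions under
which $k$ is the weaker, with ties broken arbitrarily. Then
\[
R(D,C)=\min\Big\{I(X;A)+I(X;V|A,Y)+\max_{k=1,2}\sum_{a\in\mathcal A_k}p(a)I(U;Y|Z,A=a)\Big\}.
\]
Here $U$ is a function of $V$. The weaker decoder reconstructs from $(A,U,Z)$ and the
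stronger from $(A,V,Y)$, subject to the distortion and cost constraints.
\end{corollary}
\begin{IEEEproof}
A decoder's distortion depends only on its own marginal channel, so we may use the
degraded coupling. The switch $\{\{1\},\{2\}\}$ is nested, and its admissible sequences
have at most one term.
\end{IEEEproof}

\textit{Remark 3.1:} This rate is the one in \cite[Theorem 3]{CAW}, with $V$ as the
private description of whichever decoder is stronger. That scheme is therefore optimal
for the two-decoder switch, for all sources, sensors, distortion measures and costs.
Corollary~\ref{cor:two} also covers the settings of \cite[Propositions 1 and 2]{CAW}.

\textit{Remark 3.2:} If each action leaves out a single decoder, the switch is nested for
every $K$, and the maximum in \eqref{eq:main} is $\max_k\rho(\{k\},k)$.

\section{Switches that contain a triangle}\label{sect:hard}\label{sec:hard}
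\begin{theorem}\label{thm:hard}
Fix a switch that contains a triangle, and a constant $c>0$. Consider pure instances with
this switch, rational probabilities, and $\{0,1\}$-valued distortions and cost. No
algorithm computes $R(0,0)$ to within $c$ for all such instances. More strongly, no
algorithm lists lower bounds on $R(0,0)$ whose supremum is always within $c$ of it.

If the switch serves one of $K\ge3$ decoders at a time, the same holds with no cost.
\end{theorem}

\textit{Remark 4.1:} Consider the minimum of a computable continuous function over a
simplex of computable dimension, subject to finitely many non-strict computable
continuous constraints. Such a minimum can be approached from below by grid search.
Theorem~\ref{thm:hard} therefore excludes every single-letter or finite-letter formula of
this kind, even one that is allowed a constant error.

\begin{corollary}\label{cor:class}
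A switch with three decoders has the solution \eqref{eq:main} unless it can serve each
decoder alone, in which case the problem is uncomputable. The switch that serves any $t$
of $K$ decoders, $1\le t\le K$, has the solution \eqref{eq:main} if $t\ge K-1$, and is
uncomputable otherwise.
\end{corollary}
\begin{IEEEproof}
The path in Remark 2.1 needs four decoders. If $t\ge K-1$, the unserved sets have at most
one element. If $t\le K-2$, the switch can serve any one of decoders $1,2,3$ together
with $t-1$ of the remaining $K-3$.
\end{IEEEproof}

Theorem~\ref{thm:hard} is a consequence of the following reduction.

\begin{proposition}\label{prop:red}
From a Turing machine $\mathsf T$ one can compute an integer $s$ and, for each $N\ge4$,
an instance as in Theorem~\ref{thm:hard} with the following properties. Put $R_0=8sN/3$.

(i) If $\mathsf T$ halts, then $R(0,0)\le R_0+\log3$ for every $N$.

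(ii) If $\mathsf T$ does not halt, there is $\delta>0$ such that $R(D,C)\ge R_0+\delta N$
for all large $N$, when $C$ and all $D_k$ equal $\delta$.
\end{proposition}

Indeed, suppose lower bounds as in Theorem~\ref{thm:hard} could be listed. Run the listing
for all $N$ in parallel, and stop when a bound exceeds $R_0+2$. This procedure stops
exactly when $\mathsf T$ does not halt, which is impossible. An estimate to within $c$
would give a lower bound to within $2c$, so both claims follow. The rest of this section
proves Proposition~\ref{prop:red}.

\subsection{An undecidable problem about permutations}
Let $F(\Sigma)$ be the free group on a finite set $\Sigma$. We use the following result
of \cite[Section 7]{BCLV}, which rests on the main theorem of \cite{BCV}.

\begin{quote}
\emph{From a Turing machine $\mathsf T$ one can compute a finite set $\Sigma$, a finite
set $\mathcal K\subset F(\Sigma)$, and a family $\mathcal G$ of subsets of $\mathcal K$
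with the following property. The machine halts if and only if there are actions $\sigma$
of $F(\Sigma)$ on finite sets in which an arbitrarily small fraction of the points $x$
have $\{w\in\mathcal K:\sigma(w)x=x\}\notin\mathcal G$.}
\end{quote}

In \cite{BCLV} this is expressed by saying that a subgroup test has sofic value $1$ if
$\mathsf T$ halts, and sofic value below $1$ otherwise. Our $\mathcal G$ consists of the
patterns that pass all challenges of positive weight.

We need a version that tests only equalities. For a point $p=(i,\omega)$ of
$[1:m]\times\mathbb Z_2$, write $p+\omega'=(i,\omega+\omega')$.

\begin{lemma}\label{lem:pos}
From $\mathsf T$ one can compute a finitely generated free group, a ball $\mathcal B$ of
positive radius around its identity, and a family $\mathcal F$ of subsets of
$\mathcal B\times\mathbb Z_2$, closed under taking supersets, with the following
property. For an action $\sigma$ on $[1:m]\times\mathbb Z_2$, say that $p$ \emph{fails} if
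\[
\{(w,\omega)\in\mathcal B\times\mathbb Z_2:\sigma(w)p=p+\omega\}\notin\mathcal F .
\]
Then $\mathsf T$ halts if and only if the fraction of failing points can be made
arbitrarily small.
\end{lemma}
The proof is in Appendix~\ref{app:pos}.

\subsection{The instance}
Call the three decoders of the triangle $1,2,3$, and let action $j$ serve $j$ but neither
of the other two. These actions cost $0$ and all others cost $1$. For the one-at-a-time
switch, all actions cost $0$. Any further decoders have zero distortion.

Let $\mathbb F$ be the field with $2^N$ elements, and let
$\mathcal D_1,\mathcal D_2,\mathcal D_3$ be disjoint subsets of size $N$. Number the pairs
$(u,v)\in\mathcal B^2$ as $g=1,\dots,G$, and use $g$ and $(u,v)$ interchangeably. Put
$s=\sum_g2^g$. For a pair of vectors $P=(\xi,\eta)$ and $e\in\mathbb F$, the
\emph{projection with slope $e$} is $\langle P\rangle_e=\eta+e\xi$. Two projections with
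different slopes determine $P$.

\noindent\textit{Source.} A letter has the following independent uniform parts:
\begin{itemize}
\item a \emph{label} $J\in\{1,2,3\}$ and a \emph{key} of $N^2$ bits;
\item for each of two \emph{points} $p$, indexed by $\mathbb Z_2$, and each $g$, a pair
$P_{p,g}\in\mathbb F^{2^g}\times\mathbb F^{2^g}$.
\end{itemize}

\noindent\textit{Sensor.} It draws independent uniform slopes $E_p\in\mathcal D_J$ for the
two points. The measurement $Y$ consists of the key, these slopes, and all projections
$\langle P_{p,g}\rangle_{E_p}$.

\noindent\textit{Distortion.} On a letter with label $j$, decoder $j$ must output the key.
On any other letter it must output, for all $p$ and $g$, a slope $e_{p,g}\in\mathcal D_j$
of its choice and the value $\langle P_{p,g}\rangle_{e_{p,g}}$. At both points $p$, the
slopes must obey these rules:
\begin{itemize}
\item[(R1)] For decoder 1 on label 2, $e_{p,(u,v)}$ depends only on $u$.
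\item[(R2)] For decoder 2 on label 3, $e_{p,(u,v)}$ depends only on $v$.
\item[(R3)] For decoder 1 on label 3, $e_{p,(u,v)}$ depends only on the product $uv$.
\item[(R4)] For decoder 1 on label 2,
$\{(w,\omega):e_{p,(w,1)}=e_{p+\omega,(1,1)}\}\in\mathcal F$.
\end{itemize}
A decoder has distortion $0$ if it meets all its requirements, and $1$ otherwise.

\subsection*{Achievability}
Suppose $\mathsf T$ halts. Take an action $\sigma$ on $[1:m]\times\mathbb Z_2$ in which at
most a fraction $\epsilon$ of the points fail. The encoder sends the labels, at rate
$\log3$, and the switch is set to $A_i=J_i$. This delivers the keys.

All but $o(n)$ letters can be put, with high probability, into groups with $m$ letters of
each label. In a group, identify the points of each label with $[1:m]\times\mathbb Z_2$.
For $g=(u,v)$, match point $p$ of label 3 with point $\sigma(v)p$ of label 2 and point
$\sigma(uv)p$ of label 1. Send two differences of the three matched pairs
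$P_{\cdot,g}$. A group of $3m$ letters takes $2m\cdot4sN$ bits, so this part has rate
$R_0$.

By linearity, each decoder obtains projections of the other two matched pairs, with the
slope it observed on its own pair. Rules (R1)--(R3) hold. Rule (R4) holds at every point
that does not fail, because $\mathcal F$ is closed under supersets. The distortions are at
most $2\epsilon+o(1)$, which proves (i).

\subsection*{Converse}
Suppose the conclusion of (ii) is false. Then, along a sequence $N\to\infty$, there are
codes of length $n\ge N$ with rate $R\le R_0+o(N)$ and with distortions and cost $o(1)$.
We show that $\mathsf T$ halts. All asymptotics refer to this sequence. Implied constants
may depend on $\mathsf T$.

\noindent\textit{Step 1: The switch follows the labels.}
Fix a decoder, a message value, and a set of at least $n/\sqrt N$ letters on which that
decoder is then unserved. The keys of these letters are independent of its observations.
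It guesses them all with probability at most $2^{-nN^{3/2}}$. A union bound over the
$2^{nR}$ messages and $2^n$ sets shows that it guesses only $o(n)$ unseen keys in
expectation. So decoder $J_i$ is served on all but $o(n)$ letters. Together with the cost
constraint, this gives $A_i=J_i$ on all but $o(n)$ letters. For the one-at-a-time switch
the cost constraint is not needed here.

Add the locations and the pairs $P_{p,g}$ of the exceptional letters to the message. This
adds $o(nN)$ to its entropy. Give decoder $j$ the labels, the keys, and the measurements
on all letters with label $j$. It can then simulate its original observations, using an
independent array of slopes on letters where it was wrongly served.

Let $m=\lfloor n/3-n^{2/3}\rfloor$. With probability tending to one, every label occurs at
least $m$ times. Keep the first $m$ letters of each label. By Markov's inequality we can
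fix the labels, the keys, the simulation slopes and all data of the other letters, while
keeping $o(n)$ expected errors and exceptional letters.

We are left with the following model. For $j=1,2,3$, the set $\Omega_j$ has $2m$ points
and carries an independent uniform array $P_j$ of pairs. The message $M$ is a function of
$P=(P_1,P_2,P_3)$. Decoder $j$ sees $M$ and the measurement array $Y_j$ of $P_j$, whose
slopes we denote by $E_j$. It errs on $o(m)$ letters in expectation.

Write $h=H/(2mN)$. Then $h(P_j)=2s$, $h(Y_j)\le s+o(1)$ and $h(M)\le4s+o(1)$. We write
$\doteq$ for equality up to $o(1)$, and say that $U$ \emph{determines} $V$ if
$h(V|U)\doteq0$. Arrays of slopes and sets of points have $h\doteq0$, so they may be added
to or removed from any entropy.

\noindent\textit{Step 2: Each $P_l$ is nearly uniform given $M$.}
For $l\ne j$, let $L_{lj}$ be the array of true projections of $P_l$ at the slopes chosen
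by decoder $j$. There are $o(m)$ wrong letters, each involving $O(N)$ bits, so $(M,Y_j)$
determines $L_{lj}$.

Let $\{i,j,l\}=\{1,2,3\}$. The sets of slopes are disjoint, so any two of
$Y_l,L_{li},L_{lj}$ determine $P_l$. Hence $(M,Y_i,Y_j)$ determines $P$. Since
$h(P|M)\ge2s-o(1)$, we get $h(Y_i,Y_j|M)\doteq2s$. Thus any two measurement arrays are
independent given $M$, up to $o(1)$ in normalized mutual information. It follows that
\[
h(L_{li}|M)+h(L_{lj}|M)\doteq h(P_l|M)\doteq s+h(L_{li}|M).
\]
By symmetry,
\begin{equation}\label{eq:full}
h(L_{lj}|M)\doteq h(Y_j|M)\doteq s,\qquad h(P_l|M)\doteq2s .
\end{equation}
In particular, $(M,L_{lj})$ determines $Y_j$.

For a random set $\Delta\subseteq\Omega_l\times[1:G]$, put
\[
\wt(\Delta)=\frac1{2m}\,\E\sum_{(p,g)\in\Delta}2^g .
\]
We identify a set of points $S$ with $S\times[1:G]$. Let $\xi_l$ be the array of first
coordinates of $P_l$. As $(M,Y_j,\xi_l)$ determines $P_l$, \eqref{eq:full} gives
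$h(\xi_l|M,Y_j)\doteq s$. The part of an array outside $\Delta$ has entropy at most its
expected length, up to $o(1)$. So for every random $\Delta$,
\begin{equation}\label{eq:sub}
h(P_{l,\Delta}|M)\doteq2\wt(\Delta),\qquad h(\xi_{l,\Delta}|M,Y_j)\doteq\wt(\Delta).
\end{equation}

\noindent\textit{Step 3: Redrawing the sensor noise.}
Fix $j\neq l$. Let $S\subseteq\Omega_j$ be a random set that may depend on $P$ and on
independent randomness, but not on the sensor slopes. Redraw the slopes on $S$, and call
the new measurement array $Y_j^S$. The pair $(P,Y^S_j)$ has the same law as $(P,Y_j)$. Let
$\Delta(S)$ be the set of $(p,g)\in\Omega_l\times[1:G]$ at which decoder $j$ changes its
slope.

Two different projections determine a pair, so
\begin{equation}\label{eq:det}
(M,Y_j,Y_j^S)\ \text{determines}\ P_{l,\Delta(S)} .
\end{equation}
Also $h(Y_j^S|Y_j)\le\wt(S)+o(1)$. By \eqref{eq:sub},
\begin{equation}\label{eq:few}
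\wt(\Delta(S))\le\wt(S)+o(1).
\end{equation}

Now take $S=\Omega_j$, and mark the redrawn variables with a tilde. Old and new sensor
slopes agree with probability $1/N$, so $(Y_j,\tilde Y_j)$ determines $P_j$. Also
$(M,L_{lj},\tilde L_{lj})$ determines $(Y_j,\tilde Y_j)$. Therefore
\[
2s-o(1)\le h(L_{lj},\tilde L_{lj})\le s+\wt(\Delta(\Omega_j))+o(1),
\]
which gives
\begin{equation}\label{eq:all}
\wt(\Delta(\Omega_j))\doteq s .
\end{equation}
So redrawing all the noise changes almost every output slope, while redrawing half of it
changes at most about half. The next lemma shows what this forces. It is a
large-alphabet statement in the spirit of Friedgut, Kalai and Naor \cite{FKN}, and is
proved in Appendix~\ref{app:dict}.

\begin{lemma}\label{lem:dict}
Let $f$ be a function of finitely many independent finite random variables. Let
$\phi(S)$ be the probability that $f$ is unchanged when the variables outside $S$ are
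redrawn. Put $\epsilon_0=\phi(\emptyset)$ and $\epsilon_1=\frac12-\E\phi(S)$, where $S$ is
a uniformly random subset. Then $\phi(\{q\})\ge1-26\epsilon_0-24\epsilon_1$ for some $q$.
\end{lemma}

\noindent\textit{Step 4: The code defines permutations.}
For each value of $P$, apply Lemma~\ref{lem:dict} to each output slope $e_{p,g}$ as a
function of $E_j$. Average over $P$ and $(p,g)$ with weights $2^g$. By \eqref{eq:all} the
average of $\epsilon_0$ is $o(1)$, and by \eqref{eq:few} the average of $\epsilon_1$ is at
most $o(1)$.

Let $\pi_g(p)\in\Omega_j$ be the point supplied by the lemma. Let $\psi_{p,g}$ give the
most likely value of $e_{p,g}$ given the slope at that point. Both depend only on $P$. On
average over $P$ and $(p,g)$,
\begin{equation}\label{eq:psi}
e_{p,g}=\psi_{p,g}(E_{\pi_g(p)})\quad\text{with probability }1-o(1),
\end{equation}
and two independent copies of the right side agree with probability $o(1)$. Consequently
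$\Delta(S)$ differs by weight $o(1)$ from
\[
\pi^{-1}S=\{(p,g):\pi_g(p)\in S\}.
\]
Applying \eqref{eq:few} to $S$ and to its complement gives
$\wt(\pi^{-1}S)\doteq\wt(S)$.

Define the \emph{load} of $q\in\Omega_j$ as the sum of $2^g$ over the pairs $(p,g)$ with
$\pi_g(p)=q$. Take for $S$ the points with load above $s$, and then those with load below
$s$. Loads are integers, so in expectation all but $o(m)$ points have load exactly $s$,
and all but $o(m)$ pairs are mapped to such points. Since $2\cdot2^G>s$, such a point
receives at most one pair with $g=G$. Thus $\pi_G$ is a bijection outside $o(m)$ points.
Subtract $2^G$ from the loads and repeat for $G-1,G-2,\dots,1$. After $o(m)$ changes, we
may assume that every $\pi_g:\Omega_l\to\Omega_j$ is a bijection. The statements above
remain true.

We next claim that
\begin{equation}\label{eq:equiv}
\text{given }M,\text{ the arrays }P_{j,S}\text{ and }P_{l,\pi^{-1}S}
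\text{ determine each other.}
\end{equation}
Write $T=P_{l,\pi^{-1}S}$ and $B=(M,P_{j,S})$. By \eqref{eq:det}, $(B,Y_j)$ determines $T$.
So does $(B,\tilde Y_j)$. By \eqref{eq:sub},
$h(Y_j,\tilde Y_j|B)\doteq2s-2\wt(S)$, whereas each of $Y_j$ and $\tilde Y_j$ has
conditional entropy at most $s-\wt(S)+o(1)$. The inequality
\[
H(T|B)\le H(T|B,Y_j)+H(T|B,\tilde Y_j)+I(Y_j;\tilde Y_j|B)
\]
now shows that $B$ determines $T$. By \eqref{eq:sub}, the two arrays have the same
normalized entropy given $M$, up to $o(1)$. This proves \eqref{eq:equiv}.

\noindent\textit{Step 5: The permutations compose.}
For $(j,l)=(1,2)$, $(2,3)$ and $(1,3)$, call the bijections of Step 4
\[
\alpha_g:\Omega_2\to\Omega_1,\qquad\beta_g:\Omega_3\to\Omega_2,\qquad
\gamma_g:\Omega_3\to\Omega_1 .
\]
Let $S\subseteq\Omega_1$ and $S'\subseteq\Omega_2$ be random sets as in Step 3. By
\eqref{eq:equiv} and \eqref{eq:sub}, we can evaluate $h(P_{1,S},P_{2,S'}|M)$ inside $P_2$
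or inside $P_3$. This gives
$\wt(\alpha^{-1}S\cup S')\doteq\wt(\gamma^{-1}S\cup\beta^{-1}S')$, and hence
\begin{equation}\label{eq:cut}
\wt(\alpha^{-1}S\cap S')\doteq\wt(\gamma^{-1}S\cap\beta^{-1}S').
\end{equation}
Define an integer matrix on $\Omega_1\times\Omega_2$ by
\[
\mu(q,p)=\sum_g2^g\,\mathbf 1\{\alpha_gp=q\}
-\sum_g2^g\,\mathbf 1\{\gamma_g\beta_g^{-1}p=q\}.
\]
Equation \eqref{eq:cut} says that the expected sum of $\mu$ over $S\times S'$ is $o(m)$ in
absolute value.

Choose $S'$ uniformly at random. A nonzero row of $\mu$ has a nonzero sum over $S'$ with
probability at least $1/2$. Take for $S$ the rows with positive sum, and then the rows with
negative sum. It follows that the expected number of nonzero rows is $o(m)$. On a zero row,
uniqueness of binary expansions shows that the two sums defining $\mu$ agree term by term.
Writing $\approx$ for agreement outside $o(m)$ points in expectation, we conclude that
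\begin{equation}\label{eq:comp}
\gamma_g\approx\alpha_g\beta_g\qquad\text{for every }g .
\end{equation}
The relation $\approx$ is preserved by composition and inversion of bijections.

\noindent\textit{Step 6: The permutations pass the test.}
Consider two output slopes of one decoder on one letter, which \eqref{eq:psi} assigns to
different sensor points. Given $P$, their approximations in \eqref{eq:psi} are independent.
By the Cauchy--Schwarz inequality they agree with probability $o(1)$ on average. So, outside
$o(m)$ letters, equal output slopes have the same sensor point. Rules (R1)--(R3) give
\[
\alpha_{(u,v)}\approx\alpha_{(u,1)},\qquad\beta_{(u,v)}\approx\beta_{(1,v)},\qquad
\gamma_{(u,v)}\approx\gamma_{(uv,1)}\quad\text{if }uv\in\mathcal B .
\]
Identify $\Omega_1$ and $\Omega_3$ with $\Omega_2$ so that $\alpha_{(1,1)}$ and
$\beta_{(1,1)}$ are the identity. Put $\tau_u=\alpha_{(u,1)}$. By \eqref{eq:comp},
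\[
\gamma_{(u,1)}\approx\tau_u,\qquad
\beta_{(1,v)}\approx\gamma_{(1,v)}\approx\gamma_{(v,1)}\approx\tau_v .
\]
Therefore, whenever $u,v,uv\in\mathcal B$,
\[
\tau_{uv}\approx\gamma_{(u,v)}\approx\alpha_{(u,v)}\beta_{(u,v)}\approx\tau_u\tau_v .
\]
Let $\sigma$ be the action of the free group on $\Omega_2=[1:m]\times\mathbb Z_2$ that agrees
with $\tau$ on the generators. Induction on word length gives $\sigma(w)\approx\tau_w$ for all
$w\in\mathcal B$.

At all but $o(m)$ points $p$, the set in (R4) thus belongs to $\mathcal F$ and is contained in
$\{(w,\omega):\sigma(w)p=p+\omega\}$. Such a point does not fail. For some value of $P$, the
fraction of failing points is therefore $o(1)$. By Lemma~\ref{lem:pos}, $\mathsf T$ halts.
This proves Proposition~\ref{prop:red} and Theorem~\ref{thm:hard}.

\section{A common distortion requirement}\label{sec:sym}
The decoders in Section~\ref{sec:hard} need different descriptions of the same letter. When
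their requirements coincide, the problem is solvable even in the presence of triangles.

\begin{theorem}\label{thm:sym}
Consider a pure instance with no cost, whose switch serves any $t$ of the $K$ decoders,
$1\le t<K$. Let all decoders have the same distortion measure $d$ and level $D$, and put
$\theta=t/K$. The optimal rate is
\[
\min\big\{I(X;V|Y)+(1-\theta)I(U;Y)\big\}.
\]
The minimum is over $p(v|x)$ with $|\mathcal V|\le(|\mathcal X|+1)^2$, functions $U=u(V)$,
and reconstructions satisfying
\[
(1-\theta)\,\E d(X,\hat x(U))+\theta\,\E d(X,\hat x'(V,Y))\le D .
\]
\end{theorem}
\begin{IEEEproof}
\textit{Achievability:} Split the source into $K$ equal segments. On segment $j$, serve
decoders $j,\dots,j+t-1$ modulo $K$. Code each segment with layers $U$ and $V$ as in
Section~\ref{sec:nested}. The base indices have total rate $I(X;V|Y)+O(\epsilon)$. There are
$K$ extra indices, each of rate $I(U;Y)/K$, and each decoder can compute $t$ of them. Send
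$K-t$ parity symbols of a systematic maximum distance separable code on these indices. Every
decoder then recovers $U$ on all segments and $V$ on its own.

\textit{Converse:} If decoder $k$ is unserved at time $i$, let $U_{k,i}$ consist of $M$, all
measurements shown to $k$, and all measurements before time $i$. Expand $H(Y^n|M)$ by taking
first the letters shown to $k$, and then the others in time order. Average this expansion over
$k$.

Let $Q$ be a uniform time index. Let $\kappa$ and $\kappa'$ be a uniformly chosen unserved and
served decoder at time $Q$. Put
\[
U=(Q,\kappa,U_{\kappa,Q}),\qquad V=(Q,\kappa,\kappa',M,Y^{n\setminus Q}).
\]
Every letter has exactly $t$ served decoders, so
\[
H(Y^n|M)\le n\big[\theta H(Y)+(1-\theta)H(Y|U)\big].
\]
Since the instance is pure, $V-X-Y$ is a Markov chain. Now \eqref{eq:basic} gives
$R\ge I(X;V|Y)+(1-\theta)I(U;Y)$. Averaging the $K$ distortion constraints gives the stated
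constraint, with $\hat x$ the output of decoder $\kappa$ and $\hat x'$ that of decoder
$\kappa'$. The cardinality bound follows by applying the support lemma to $U$ and then to $V$.
\end{IEEEproof}

\textit{Remark 5.1:} A fixed round-robin schedule is thus optimal. For Hamming distortion with
$D=0$ and $t=1$, we recover the rate in \cite[Corollary 1]{CAW}. If $Y=X$ and every source
symbol has a reconstruction of zero distortion, the rate is $(1-\theta)R_X(D/(1-\theta))$,
where $R_X$ is the ordinary rate-distortion function.

\section{Conclusion}\label{sec:end}
For two decoders sharing a sensor, and for any number of decoders behind a nested switch,
layered binning and modulo sums achieve the optimal lossy rate. For three decoders served one
at a time, that rate cannot be approximated by any algorithm. Switches that contain the
four-decoder path of Remark 2.1 but no triangle remain open. Our reduction also uses large
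alphabets and specially designed distortion measures, so it does not decide particular cases
such as binary sources with unequal Hamming distortion levels.

\appendices
\section{Proof of Lemma \ref{lem:pos}}\label{app:pos}
Start from $(\Sigma,\mathcal K,\mathcal G)$ and add generators $\kappa_1,\dots,\kappa_b$, where
$b=2|\mathcal K|+1$. Let $\mathcal B$ be a ball that contains $\mathcal K$, every $\kappa_i$, and
every $w^{-1}\kappa_iw$ with $w\in\mathcal K$. Put $\Phi$ in $\mathcal F$ if there is
$\mathcal H\in\mathcal G$ such that
\begin{itemize}
\item $(w,0)\in\Phi$ for every $w\in\mathcal H$;
\item for every $w\in\mathcal K\setminus\mathcal H$, some $i$ has $(\kappa_i,0)\in\Phi$ and
$(w^{-1}\kappa_iw,1)\in\Phi$.
\end{itemize}
This family is closed under supersets.

Suppose $p$ does not fail under an action $\sigma$, with witness $\mathcal H$. Every
$w\in\mathcal H$ fixes $p$. If some $w\in\mathcal K\setminus\mathcal H$ fixed $p$, then so would
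$w^{-1}\kappa_iw$, whereas this word sends $p$ to $p+1$. So the words of $\mathcal K$ that fix $p$
are exactly those of $\mathcal H$. If the failing fraction can be made arbitrarily small,
$\mathsf T$ therefore halts.

Conversely, let $\sigma$ be an action of $F(\Sigma)$ on $[1:m]$. Join $x$ to $\sigma(w)x$ whenever
$w\in\mathcal K$ moves $x$. This graph has degree at most $2|\mathcal K|$, so it has a proper
coloring $\chi$ with $b$ colors. Let $F(\Sigma)$ act on the first coordinate of
$[1:m]\times\mathbb Z_2$, and set
\[
\sigma(\kappa_i)(x,\omega)=\big(x,\ \omega+\mathbf 1\{\chi(x)\ne i\}\big).
\]
If $w\in\mathcal K$ moves $x$ and $i=\chi(x)$, then $\kappa_i$ fixes $(x,\omega)$, and
$w^{-1}\kappa_iw$ sends it to $(x,\omega+1)$. So $(x,\omega)$ does not fail whenever the set of
words of $\mathcal K$ fixing $x$ belongs to $\mathcal G$.

\section{Proof of Lemma \ref{lem:dict}}\label{app:dict}
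Apply the orthogonal decomposition of a product space \cite[Section 8.3]{OD} to the indicators of
the values of $f$. This gives weights $\lambda_T\ge0$ with $\sum_T\lambda_T=1$ and
$\phi(S)=\sum_{T\subseteq S}\lambda_T$. In particular $\lambda_\emptyset=\epsilon_0$. Let
$\lambda=\sum_q\lambda_{\{q\}}$. Then
\[
\tfrac12-\epsilon_1=\sum_T2^{-|T|}\lambda_T
\le\epsilon_0+\tfrac12\lambda+\tfrac14(1-\epsilon_0-\lambda),
\]
so
\begin{equation}\label{eq:level}
1-\lambda\le3\epsilon_0+4\epsilon_1 .
\end{equation}

Fix $S$. Write $x$ for the variables in $S$ and $y$ for the others, and let subscripts denote
independent copies. Given $(x,y)$, let $a$ be the probability that $f(x,y_1)=f(x,y)$, and let $b$
be the probability that $f(x_1,y)=f(x,y)$. Then $\E a=\phi(S)$ and $\E b=\phi(S^c)$. Moreover
$\E[ab]\le\epsilon_0$, because $(x,y_1)$ and $(x_1,y)$ are independent.

The events $f(x,y_1)=f(x,y_2)$ and $f(x_1,y)=f(x_2,y)$ are independent, and they occur together
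with probability $\phi(S)\phi(S^c)$. When both occur, at least one of the following holds:
\begin{itemize}
\item $f(x,y_1)=f(x,y_2)\ne f(x,y)$, which has probability $\E[a(1-a)]$;
\item $f(x_1,y)=f(x_2,y)\ne f(x,y)$, which has probability $\E[b(1-b)]$;
\item $f(x,y_1)=f(x_1,y)$, which has probability $\epsilon_0$.
\end{itemize}
Both $a(1-a)$ and $b(1-b)$ are at most $ab+(1-a)(1-b)=1-a-b+2ab$. Hence
\[
\phi(S)\phi(S^c)\le2\big(1-\phi(S)-\phi(S^c)\big)+5\epsilon_0 .
\]
Average over a uniformly random $S$. The right side becomes $4\epsilon_1+5\epsilon_0$. The left
side is at least
\[
\tfrac14\sum_{q\ne q'}\lambda_{\{q\}}\lambda_{\{q'\}}
\ge\tfrac14\Big(\lambda^2-\max_q\lambda_{\{q\}}\Big).
\]
Using $\lambda^2\ge1-2(1-\lambda)$ and \eqref{eq:level}, we obtain
$\max_q\lambda_{\{q\}}\ge1-26\epsilon_0-24\epsilon_1$. The lemma follows, since
$\phi(\{q\})\ge\lambda_{\{q\}}$.
\end{document}
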